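\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{T}{Theorem}[section]
\newtheorem{Prop}[T]{Proposition}
\newtheorem{Lem}[T]{Lemma}
\newtheorem{Cor}[T]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[T]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Half-canonical complete intersections and the slope of fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enokizono conjectured a slope equality, with non-negative local terms, for surfaces fibered in complete intersections of $n-1$ hypersurfaces of degree $d$ in $\PP^n$. We prove it in the first two open cases, two cubics in $\PP^3$ and four quadrics in $\PP^5$, with no assumption on the degenerate fibers. This gives the sharp lower bounds $24/5$ and $16/3$ for the slope. The local term comes from the Riemann--Roch formula for the determinant of the cohomology of a theta characteristic. The same argument gives sharp bounds for the other half-canonical multidegrees.
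\end{abstract}

\tableofcontents

\section{Introduction}

The slope $K_f^2/\chi_f$ of a relatively minimal fibration $f:S\to B$ of genus $g\geq 2$ is at least $4-4/g$, by results of Xiao \cite{Xiao} and Cornalba--Harris \cite{CH}. When the general fiber belongs to a given class of curves one expects a better bound $\lambda$, and even a \emph{slope equality}
$$K_f^2=\lambda\chi_f+\sum_{b\in B}\Ind(F_b).$$
Here $\Ind(F_b)$, the Horikawa index, should be a non-negative number depending only on the germ of $f$ along the fiber $F_b$. Such equalities are known for few classes of curves. We refer to \cite{AK} for a survey.

Suppose that the general fiber is a complete intersection of $n-1$ hypersurfaces of degree $d$ in $\PP^n$. Its canonical bundle is $\calo(\kappa)$, where $\kappa=(n-1)d-n-1$. Enokizono conjectured (\cite{Eno}, end of section 2 of the arXiv version) that a slope equality holds with
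$$\lambda=\lambda_{n,d}=\frac{24\kappa}{(3n-2)d-(3n+2)}.$$
Plane curves are treated in \cite{EnoPlane}. The remaining case with $\kappa=1$, that of three quadrics in $\PP^4$, is due to Konno \cite{Konno}. For general $(n,d)$, the slope inequality of \cite{Eno} assumes that $S$ has a birational model in a $\PP^n$-bundle \emph{all} of whose fibers are complete intersections. When $n\geq3$, however, the limit of a regular sequence of forms need not be regular.

In this article we remove this assumption when $\kappa=2$. Thus we prove the conjecture for $(n,d)=(3,3)$ and $(n,d)=(5,2)$, of genus $10$ and $17$, and obtain
$$K_f^2\geq\frac{24}{5}\chi_f\qquad\text{and}\qquad K_f^2\geq\frac{16}{3}\chi_f$$
respectively (Theorem \ref{main}). The proof also gives the sharp bounds $40/9$ and $64/13$ for curves of multidegree $(2,4)$ on a smooth quadric and of multidegree $(2,2,3)$ on a smooth quartic del Pezzo surface. It recovers the known bound $4$ for plane quintics. We do not settle the conjecture for $n\geq 3$ and $\kappa\geq3$: the argument uses in an essential way that $\calo(1)$ is its own Serre dual.

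Applying Riemann--Roch to a theta characteristic in a family of stable curves is classical, see \cite{Teixidor} and \cite{Cornalba}. Measuring a Horikawa index by the cokernel of a multiplication map goes back to Horikawa, Reid and Konno, see \cite{AK} and \cite{Konno}. The difficulty here is that the theta characteristic need not extend to a square root of $K_f$. The resulting formula for the index therefore contains negative terms, and the main point is to show that the other terms compensate for them on an arbitrary, possibly non-reduced, fiber.

Section 2 fixes notation and ends with the statement of the theorem. In section 3 we define the index and prove the slope equality. In section 4 we prove that the index is non-negative. The last section shows that the bounds are attained, and computes the index of a degeneration in which the cubics acquire a common factor.

\section{Definitions and known results}

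We work over $\CC$. A \emph{fibration} is a morphism $f:S\to B$ with connected fibers from a smooth projective surface onto a smooth projective curve, which is relatively minimal and has fibers of genus $g\geq2$. We put $K_f=K_S-f^*K_B$ and $\chi_f=\deg f_*K_f$. Line bundles on surfaces are written additively.

A smooth complete intersection curve $C\subset\PP^{h-1}$ of multidegree $\underline d=(d_1,\ldots,d_{h-2})$, with all $d_i\geq2$, has $\omega_C\simeq\calo_C(2)$ exactly when $\sum(d_i-1)=4$. The five possibilities are listed below. In the table, $k=\binom{h+1}{2}-g$ is the number of independent quadrics containing $C$, the number $a$ is an auxiliary constant, and
$$c=\frac{16}{h+1-a},\qquad\lambda=8-c.$$
$$
\begin{array}{c|cccccc}
\underline d&h&g&k&a&c&\lambda\\ \hline
(5)&3&6&0&0&4&4\\
(2,4)&4&9&1&1/2&32/9&40/9\\
(3,3)&4&10&0&0&16/5&24/5\\
(2,2,3)&5&13&2&4/5&40/13&64/13\\
(2,2,2,2)&6&17&4&1&8/3&16/3
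\end{array}
$$
We say that a curve is \emph{of type $\underline d$} if it has such an embedding. For $\underline d=(2,4)$ and $(2,2,3)$ we also require the surface cut out by the quadrics containing $C$ to be smooth. A fibration is of type $\underline d$ if its general fiber is. The condition is constructible, so it then holds for the geometric generic fiber.

\begin{Lem}\label{unique}
On a curve of type $\underline d$ over an algebraically closed field of characteristic zero, the bundle $\theta=\calo_C(1)$ does not depend on the embedding.
\end{Lem}

\begin{proof}
Let $\theta'$ come from a second embedding, and let $\Gamma\in|\theta'|$ be general. View $\Gamma$ as a set of $g-1$ points in $\PP^{h-1}$ through the first embedding. Since $C$ is projectively normal and $h^0(\omega_C(-\Gamma))=h$, these points impose exactly $g-h$ conditions on quadrics.

If $\Gamma$ lies in a hyperplane, then $\theta'\simeq\theta$. Suppose it does not. The monodromy group of the general member of $|\theta'|$ is the full symmetric group, so $\Gamma$ is in linearly general position. It therefore imposes at least $2h-1$ conditions on quadrics (\cite{ACGH}, III.1--2). This contradicts the first four rows of the table.

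In the last row we have $16$ points of $\PP^5$ imposing $11$ conditions. By Castelnuovo's lemma (\emph{loc. cit.}) they lie on a rational normal curve. That curve is contained in every quadric through $\Gamma$, hence in $C$, which is absurd.
\end{proof}

The fields $\CC(B)$ and $\CC((\pi))$ have trivial Brauer group. By the lemma, $\theta$ is thus defined on the generic fiber of any family of type $\underline d$ over either field.

For local questions we put $R=\CC[[\pi]]$ and $\KK=\CC((\pi))$, with valuation $v$. We let $X\to\operatorname{Spec}R$ be the base change of $f$ to the completed local ring at a point of $B$. Its generic fiber is $C$, its special fiber is $F$, and its relative canonical bundle is $K$. We have $K\cdot F=2g-2$, and $K\cdot Z\geq0$ for every effective vertical divisor $Z$.

For lattices $\Lambda_1,\Lambda_2$ in a $\KK$-vector space, the index $[\Lambda_1:\Lambda_2]$ is the length of $\Lambda_1/\Lambda_2$ if $\Lambda_2\subset\Lambda_1$, and is extended by additivity in general. For a line bundle $A$ on $X$ we write $H^i(A)=H^i(X,A)$, and we denote by $t(A)$ the length of the torsion of $H^1(A)$. By relative duality, $H^1(A)$ modulo torsion is dual to $H^0(K-A)$, and
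$$t(A)=t(K-A).$$
Moreover $t(\calo_X)=t(K)=0$, since $h^0(\calo_F)=1$ (\cite{BHPV}, III.11). Riemann--Roch for the determinant of the cohomology takes the following form.

\begin{Prop}
For a line bundle $A$ on $S$,
\begin{equation}\label{RRglobal}
\deg f_*A+\deg f_*(K_f-A)-\sum_{b\in B}t_b(A)=\chi_f+\tfrac12A\cdot(A-K_f).
\end{equation}
For a line bundle $A$ and a vertical divisor $Z$ on $X$,
\begin{multline}\label{RRlocal}
[H^0(A+Z):H^0(A)]+[H^0(K-A-Z):H^0(K-A)]\\
-t(A+Z)+t(A)=Z\cdot A+\tfrac12Z\cdot(Z-K).
\end{multline}
\end{Prop}

\begin{proof}
By duality, the left side of (\ref{RRglobal}) is $\deg\det Rf_*A$. For effective $Z$, the long exact cohomology sequence identifies the left side of (\ref{RRlocal}) with $\chi(Z,(A+Z)|_Z)$. Both formulas are then Riemann--Roch. The case of arbitrary $Z$ follows by additivity.
\end{proof}

Our main result is the following.

\begin{T}\label{main}
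Let $\underline d$ and $\lambda$ be as in the table. To each fiber germ $F$ of a fibration of type $\underline d$ one can attach a rational number $\Ind(F)\geq0$ such that every fibration of type $\underline d$ satisfies
$$K_f^2=\lambda\chi_f+\sum_{b\in B}\Ind(F_b),$$
with only finitely many non-zero terms. In particular $K_f^2\geq\lambda\chi_f$. This bound is attained by fibrations with $\chi_f>0$.
\end{T}

Since $\lambda_{3,3}=24/5$ and $\lambda_{5,2}=16/3$, the third and fifth rows are the cases $(n,d)=(3,3)$ and $(5,2)$ of Enokizono's conjecture.

Put $e(F)=\chi_{\rm top}(F)+2g-2$. Noether's formula reads $12\chi_f=K_f^2+\sum e(F_b)$, and the signature of $S$ is $K_f^2-8\chi_f$. The theorem therefore localizes the signature.

\begin{Cor}
For a fibration of type $\underline d$,
$$\operatorname{Sign}(S)=\sum_{b\in B}\frac{4\Ind(F_b)-(8-\lambda)e(F_b)}{12-\lambda}\ \geq\ -\frac{8-\lambda}{12-\lambda}\sum_{b\in B}e(F_b).$$
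\end{Cor}

\section{The slope equality and discriminants}

In this section we define the index and prove the equality in Theorem \ref{main}. We begin in the local situation. Choose an isomorphism $\iota:\theta^{\otimes2}\to\omega_C$ and put
$$V=H^0(C,\theta),\qquad G=H^0(K)\subset H^0(C,\omega_C).$$
Multiplication followed by $\iota$ gives an exact sequence
$$0\longrightarrow I\longrightarrow\Sym^2V\stackrel{m}{\longrightarrow}H^0(C,\omega_C)\longrightarrow0,\qquad\dim I=k.$$
For lattices $E_1,E_2\subset V$, let $E_1E_2\subset\Sym^2V$ be the lattice spanned by the products. For a lattice $E\subset V$ we set
$$I_E=I\cap E^2,\qquad\ell(E)=[G:m(E^2)].$$

We next attach a number $z(E)$ to the quadrics. Choose bases $x_0,\ldots,x_{h-1}$ of $E$ and $q_1,\ldots,q_k$ of $I_E$. The $q_i$ are quadratic forms in the $x_j$ with coefficients in $R$.
\begin{enumerate}
\item If $k=0$, put $z(E)=0$.
\item For type $(2,4)$, put $z(E)=\frac14v(\det q_1)$.
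\item For type $(2,2,3)$, put $z(E)=\frac1{20}v(\Delta)$, where $\Delta$ is the discriminant of the binary quintic $\det(\xi_1q_1+\xi_2q_2)$.
\item For type $(2,2,2,2)$, the Poincar\'e residue of
$$\frac{\sum_i(-1)^ix_i\,dx_0\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_5}{q_1q_2q_3q_4}$$
is an isomorphism $\rho:\theta^{\otimes2}\to\omega_C$. Write $\iota=\alpha\rho$ with $\alpha\in\KK^\times$, and put $z(E)=v(\alpha)$.
\end{enumerate}
In the second and third cases the discriminants are non-zero by the smoothness assumption. They lie in $R$, so $z(E)\geq0$.

Under a change of bases, $\det q_1$, $\Delta$ and $\alpha$ transform as the coordinates of fixed elements of $(\det V)^{an}\otimes(\det I)^{-n}$, with $n=4$, $20$ and $1$ respectively. Hence $z(E)$ is well defined, and in all cases
\begin{equation}\label{zchange}
z(E_1)-z(E_2)=a[E_1:E_2]-[I_{E_1}:I_{E_2}].
\end{equation}

By an \emph{extension} of $\theta$ we mean a line bundle $L$ on $X$ together with an identification $L|_C=\theta$. Any two extensions differ by a vertical divisor. We let $D_L$ be the divisor of $\iota$, viewed as a rational section of $K-2L$. It is vertical, and we identify $K$ with $2L+D_L$. In particular $K-L=L+D_L$ is again an extension of $\theta$.

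\begin{D}
For an extension $L$ of $\theta$, with $E=H^0(L)$, put
\begin{equation}\label{defind}
\Ind(F)=c\bigl(\ell(E)+z(E)\bigr)-8[H^0(K-L):E]+8t(L)+D_L^2.
\end{equation}
\end{D}

\begin{Prop}\label{independent}
The number $\Ind(F)$ does not depend on $L$ or $\iota$. Hence it depends only on the germ of $f$ along $F$.
\end{Prop}

\begin{proof}
Replace $L$ by $L+Z$, so that $D_L$ becomes $D_L-2Z$. Put
$$x=[H^0(L+Z):H^0(L)],\qquad y=[H^0(K-L-Z):H^0(K-L)],$$
and $u=t(L+Z)-t(L)$. By (\ref{zchange}), $\ell+z$ changes by $-(h+1-a)x=-16x/c$. The right side of (\ref{defind}) thus changes by
$$-8(x+y-u)+4Z\cdot(Z-D_L),$$
which is zero by (\ref{RRlocal}).

Multiplying $\iota$ by a unit changes nothing. Replacing $\iota$ by $\pi\iota$ adds $F$ to $D_L$, adds $g$ to $\ell$, and adds $h$ to $[H^0(K-L):E]$. In the first four rows of the table $z$ is unchanged and $cg=8h$. In the last row $z$ increases by $1$ and $c(g+1)=8h$.

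The last assertion follows from Lemma \ref{unique}, since the germ determines the $R$-scheme $X$.
\end{proof}

\begin{Prop}\label{equality}
For a fibration of type $\underline d$ we have $K_f^2=\lambda\chi_f+\sum_b\Ind(F_b)$, and the sum is finite.
\end{Prop}

\begin{proof}
Choose $\theta$ and $\iota$ over $\CC(B)$ and an extension $L$ on $S$, so that $K_f=2L+D$ with $D$ vertical. Let $\mathcal E=f_*L$, and let $\mathcal I\subset\Sym^2\mathcal E$ be the subbundle of quadrics containing the generic fiber. Write $\ell_b$, $z_b$, $t_b$ for the local invariants at $b$, and $\delta_b$ for the local index of $\mathcal E$ in $f_*(K_f-L)$. They vanish for almost all $b$. By construction,
$$\chi_f=(h+1)\deg\mathcal E-\deg\mathcal I+\sum\ell_b,\qquad\sum z_b=a\deg\mathcal E-\deg\mathcal I.$$
Therefore $16\deg\mathcal E=c\chi_f-c\sum(\ell_b+z_b)$. On the other hand, (\ref{RRglobal}) for $A=L$ reads
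$$2\deg\mathcal E+\sum(\delta_b-t_b)=\chi_f+\tfrac18(D^2-K_f^2).$$
Eliminating $\deg\mathcal E$ gives the result.
\end{proof}

\section{The contribution from a degenerate fiber}

We now prove that $\Ind(F)\geq0$. The first step is to choose $L$ and $\iota$ well.

For a lattice $E\subset V$, let $M_E$ be the smallest extension of $\theta$ with $E\subset H^0(M_E)$. Then $E$ generates $M_E$ at the generic point of every component of $F$. Consequently the lattice
$$E^\dagger=\{u\in V:\ m(uE)\subset G\}$$
is equal to $H^0(K-M_E)$.

\begin{D}
The pair $(\iota,E)$ is \emph{balanced} if $E^{\dagger\dagger}=E$ and $E\subset E^\dagger\subset\pi^{-1}E$. For such a pair we write
$$M=M_E,\qquad N=D_M,\qquad\delta=[E^\dagger:E],$$
and $t=t(M)$, $\ell=\ell(E)$, $z=z(E)$.
\end{D}

For a balanced pair we have $0\leq\delta\leq h$. We have $H^0(M)=E$, because $H^0(M)\subset E^{\dagger\dagger}$. We also have $N\geq0$, because $m(E^2)\subset G$. By Proposition \ref{independent},
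\begin{equation}\label{indbal}
\Ind(F)=c(\ell+z)-8\delta+8t+N^2.
\end{equation}

\begin{Lem}\label{swap}
Balanced pairs exist. If $(\iota,E)$ is balanced, so is $(\pi\iota,E^\dagger)$, and its invariants $\delta'$ and $N'$ satisfy
$$\delta+\delta'=h,\qquad K\cdot N+K\cdot N'\geq2g-2.$$
\end{Lem}

\begin{proof}
Fix $\iota$, and let $L$ be the extension for which all coefficients of $D_L$ are $0$ or $1$. Then $E=H^0(L)$ is the set of $s\in V$ with $m(s^2)\in G$, and $E\subset E^\dagger$.

Suppose that $u\in E^\dagger$ and $\pi^ju\in E$ with $j\geq2$. Then $\pi^jm(u^2)\in G$. Since $2(j-1)\geq j$, this gives $\pi^{j-1}u\in E$. Thus $E^\dagger\subset\pi^{-1}E$. If $u\in E^{\dagger\dagger}$, then also $u\in E^\dagger$, so $m(u^2)\in G$ and $u\in E$. Hence $(\iota,E)$ is balanced.

Now let $(\iota,E)$ be any balanced pair. Replacing $\iota$ by $\pi\iota$ multiplies the operation $\dagger$ by $\pi^{-1}$. The new operation exchanges $E^\dagger$ and $\pi^{-1}E$, so $(\pi\iota,E^\dagger)$ is balanced and $\delta'=h-\delta$.

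Let $Z$ be the divisor of $\iota$ as a rational section of $K-M_E-M_{E^\dagger}$. It is effective, since $m(EE^\dagger)\subset G$. We have $N+N'=2Z+F$, which gives the last inequality.
\end{proof}

Suppose that the pair is balanced and $\delta<h$. Then $N\not\geq F$, since otherwise $E^\dagger=H^0(M+N)$ would contain $\pi^{-1}E$. It follows that $H^0(\calo(N))=R$. Applying (\ref{RRlocal}) with $A=K$ and $Z=-N$ gives
$$[G:H^0(2M)]+t(N)=\tfrac12(K\cdot N-N^2).$$
As $m(E^2)\subset H^0(2M)$, we obtain
\begin{equation}\label{selfint}
-N^2\leq2\ell+2t(N)-K\cdot N.
\end{equation}
It remains to control the torsion $t(N)$. The next proposition does so by turning torsion classes into elements of the cokernel of multiplication.

\begin{Prop}\label{torsion}
Let $(\iota,E)$ be balanced, with $\delta<h$. There are integers $\nu_1\geq\cdots\geq\nu_{h-1}\geq0$ with the following properties, where $\Sigma=\sum\nu_i$ and $\Psi=\sum(h-i)\nu_i$.
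\begin{enumerate}
\item[\rm(i)] $\Sigma\geq\delta$ and $t(N)\leq t+\Sigma-\delta$.
\item[\rm(ii)] $\ell\geq\delta+\Psi-k\nu_1-t$.
\item[\rm(iii)] If $n$ is an integer with $N\leq nF$, then $\nu_1\leq n$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $Q=\KK/R$. For any line bundle $A$ on $X$ there is an exact sequence
$$0\to H^0(A)\otimes_RQ\to H^0(A\otimes_RQ)\to H^1(A)_{\rm tors}\to0.$$
Consider the modules
$$T=H^0(\calo(N)\otimes_RQ),\qquad U=H^0((M+N)\otimes_RQ).$$
Then $T$ contains $Q$ with colength $t(N)$, and $U$ contains $V/E^\dagger$ with colength $t(K-M)=t$.

Choose $s_0\in E$ which, as a section of $M$, vanishes on no component of $F$. Its zero divisor is flat over $R$, so multiplication by $s_0$ is an injection $T\to U$. Restricting it to $Q$ shows that $E^\dagger\cap\KK s_0=Rs_0$. Put
$$P=\{\epsilon\in T:\ s_0\epsilon\in V/E^\dagger\}.$$
This module contains $Q$ and has colength at most $t$ in $T$. Let $W\subset V$ be the inverse image of $s_0P$. For $u\in W$, let $\epsilon_u\in P$ be the unique element such that $s_0\epsilon_u$ is the class of $u$.

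We denote images in $\overline V=V/\KK s_0$ by a bar. We have lattices $\overline E\subset\overline{E^\dagger}\subset\overline W$ with
$$[\overline{E^\dagger}:\overline E]=\delta,\qquad[\overline W:\overline{E^\dagger}]=\len(P/Q).$$
Define the $\nu_i$ by $\overline W/\overline E\simeq\bigoplus R/\pi^{\nu_i}$. Then $\Sigma=\delta+\len(P/Q)$, which proves (i).

If $N\leq nF$, multiplication by $\pi^n$ maps $\calo(N)$ to $\calo_X$ and $M+N$ to $M$. It sends $\epsilon_u$ into $H^0(\calo_X\otimes_RQ)=Q$. Hence for $u\in W$ there is $\gamma\in\KK$ with $\pi^nu-\gamma s_0\in H^0(M)=E$. This proves (iii).

For (ii), let $p:\Sym^2V\to\Sym^2\overline V$ be the projection. Put $\widehat G=m^{-1}(G)$, so that $\ell$ is the length of $\widehat G/(E^2+I)$. The kernel of the surjection
$$\widehat G/(E^2+I)\longrightarrow p\widehat G/(\overline E^2+pI)$$
contains the image of $s_0E^\dagger$. This image is isomorphic to $E^\dagger/E$. Indeed, if $m(s_0u)\in m(E^2)\subset H^0(2M)$, then $u\in H^0(M)=E$ by the choice of $s_0$. Thus
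\begin{equation}\label{step1}
\ell\geq\delta+\len\bigl(p\widehat G/(\overline E^2+pI)\bigr).
\end{equation}

Next consider the $R$-linear map
$$E\otimes_RW\longrightarrow U/(V/E^\dagger),\qquad s\otimes u\longmapsto s\epsilon_u.$$
Its kernel has colength at most $t$. If $\sum s_i\otimes u_i$ is in the kernel, then $\sum s_i\epsilon_{u_i}$ is the class of some $w\in V$. The form $m(\sum s_iu_i-s_0w)$ then has image zero in $H^0(K\otimes_RQ)$, so it lies in $G$. It follows that $p(\sum s_iu_i)\in p\widehat G$.

Hence $\overline E\,\overline W\cap p\widehat G$ has colength at most $t$ in $\overline E\,\overline W$. The length in (\ref{step1}) is therefore at least
$$[\overline E\,\overline W:\overline E^2]-[pI\cap\overline E\,\overline W:pI\cap\overline E^2]-t.$$
In a basis adapted to $\overline E$ and $\overline W$ we see that
$$\overline E\,\overline W/\overline E^2\simeq\bigoplus_{1\leq i\leq j\leq h-1}R/\pi^{\nu_i}.$$
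This module has length $\Psi$ and is killed by $\pi^{\nu_1}$. Since $\dim pI\leq k$, the second index is at most $k\nu_1$. This proves (ii).
\end{proof}

For four quadrics, the loss $k\nu_1$ in (ii) has to be recovered from $z$.

\begin{Prop}\label{residue}
For a balanced pair of type $(2,2,2,2)$ we have $N\leq zF$.
\end{Prop}

\begin{proof}
The base locus of $E$ in $M$ is a finite subset of $F$. Resolve it by a sequence of point blow-ups $\sigma:\widetilde X\to X$, and let $\widetilde M\subset\sigma^*M$ be the line bundle generated by $E$. Put $\widetilde F=\sigma^*F$. Let $N^*$ and $\widetilde N$ be the divisors of $\iota$ as a rational section of $\sigma^*K-2\widetilde M$ and of $K_{\widetilde X/R}-2\widetilde M$ respectively. Then
$$\sigma^*N\leq N^*\leq\widetilde N.$$
Let $\mu$ be the least rational number with $N^*\leq\mu\widetilde F$. It suffices to prove that $\mu\leq z$.

We claim that some component $Y$ of $\widetilde F$ outside the support of $\mu\widetilde F-N^*$ satisfies $\widetilde M\cdot Y>0$. This is clear if $N^*=\mu\widetilde F$. Otherwise, since $\widetilde F$ is connected, we can choose $Y$ which is not contained in this support but meets it. Then $N^*\cdot Y<0$, and
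$$2\widetilde M\cdot Y=\sigma^*K\cdot Y-N^*\cdot Y>0.$$

The residue isomorphism $\rho$, as a rational section of $K_{\widetilde X/R}-2\widetilde M$, has divisor $\widetilde N-z\widetilde F$. It is thus enough to show that its order along $Y$ is at most zero.

Choose the basis of $E$ so that $x_0$ generates $\widetilde M$ at the generic point of $Y$ and $x_1/x_0$ is non-constant on $Y$. Put $y_j=x_j/x_0$ and dehomogenize the $q_i$. Then
$$\rho(x_0^2)=\pm\frac{dy_1}{J},\qquad J=\det\Bigl(\frac{\partial q_i}{\partial y_j}\Bigr)_{1\leq i\leq4,\ 2\leq j\leq5}.$$
Let $\calo_1\subset\calo_2$ be the completions of the discrete valuation rings $R[y_1]_{(\pi)}\subset\calo_{\widetilde X,Y}$, with fraction fields $\KK_1\subset\KK_2$. The extension $\calo_2/\calo_1$ is finite and free. The order of $dy_1$ along $Y$, as a section of $K_{\widetilde X/R}$, is the order of its different. So we must show that $J$ belongs to the different.

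We use the classical comparison of differents (cf. \cite{Kunz}, \S10). Since $\theta$ is very ample, $\KK_2=\KK_1(y_2,\ldots,y_5)$. Regard the $q_i$ as polynomials over $\calo_1$ in four variables, and write
$$q_i(\eta)-q_i(\eta')=\sum_{j=2}^5a_{ij}(\eta,\eta')(\eta_j-\eta'_j).$$
The element $\Theta=\det\bigl(a_{ij}(y\otimes1,1\otimes y)\bigr)$ of $\calo_2\otimes_{\calo_1}\calo_2$ maps to $J$ under multiplication. By Cramer's rule it kills every $y_j\otimes1-1\otimes y_j$, hence the whole kernel of $\KK_2\otimes_{\KK_1}\KK_2\to\KK_2$. So $\Theta$ is $J$ times the idempotent of the diagonal:
$$\Theta=\sum_iJb_i^*\otimes b_i,$$
where $(b_i)$ is a basis of $\calo_2$ over $\calo_1$ and $(b_i^*)$ is the dual basis for the trace. Thus $Jb_i^*\in\calo_2$ for all $i$, which says that $J$ belongs to the different.
\end{proof}

We can now combine the estimates.

\begin{Prop}\label{positive}
For every fiber, $\Ind(F)\geq0$.
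\end{Prop}

\begin{proof}
Take a balanced pair with $\delta<h$. Note that $c>2$ in every case. Substituting (\ref{selfint}) and then Proposition \ref{torsion} in (\ref{indbal}) gives
\begin{align*}
\Ind(F)&\geq(c-2)\ell+cz-8\delta+8t-2t(N)+K\cdot N\\
&\geq\bigl((c-2)(\Psi-k\nu_1)+cz\bigr)-2\Sigma-\lambda\delta+\lambda t+K\cdot N.
\end{align*}
We claim that the term in large parentheses is at least $r\Sigma$, with $r$ as below. The table also lists $\beta=\lambda+2-r$.
$$
\begin{array}{c|l|cccc}
\underline d&\Psi-k\nu_1&r&\beta&\beta h&2g-2\\ \hline
(5)&2\nu_1+\nu_2\geq\frac32\Sigma&3&3&9&10\\[3pt]
(2,4)&2\nu_1+2\nu_2+\nu_3\geq\frac53\Sigma&\frac{70}{27}&\frac{104}{27}&\frac{416}{27}&16\\[3pt]
(3,3)&3\nu_1+2\nu_2+\nu_3\geq2\Sigma&\frac{12}{5}&\frac{22}{5}&\frac{88}{5}&18\\[3pt]
(2,2,3)&2\nu_1+3\nu_2+2\nu_3+\nu_4\geq2\Sigma&\frac{28}{13}&\frac{62}{13}&\frac{310}{13}&24\\[3pt]
(2,2,2,2)&\Psi-4\nu_1\geq3\Sigma-4\nu_1&2&\frac{16}{3}&32&32
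\end{array}
$$
The inequalities in the second column hold because the $\nu_i$ are decreasing. In the first four rows the claim then follows from $z\geq0$. In the last row $z$ is an integer, so Propositions \ref{residue} and \ref{torsion}(iii) give $z\geq\nu_1$. The claim follows since there $c=4(c-2)$.

As $r\geq2$ and $\Sigma\geq\delta$, we conclude that
\begin{equation}\label{final}
\Ind(F)\geq K\cdot N-\beta\delta
\end{equation}
for every balanced pair with $\delta<h$.

Consider the two balanced pairs of Lemma \ref{swap}. If one of them has $\delta=0$, then (\ref{final}) gives $\Ind(F)\geq0$. Otherwise (\ref{final}) applies to both. Adding the two inequalities and using the last two columns of the table,
$$2\Ind(F)\geq K\cdot N+K\cdot N'-\beta h\geq2g-2-\beta h\geq0.$$
\end{proof}

Propositions \ref{independent}, \ref{equality} and \ref{positive} prove Theorem \ref{main}, apart from the sharpness of the bound.

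\section{Examples}

Let $d$ be the largest entry of $\underline d$, and let $S_0\subset\PP^{h-1}$ be a smooth complete intersection surface with the remaining degrees. It has degree $(g-1)/d$ and canonical bundle $\calo(2-d)$. Blowing up the base points of a Lefschetz pencil in $|\calo_{S_0}(d)|$ gives a fibration of type $\underline d$ over $\PP^1$. It is relatively minimal because every fiber has ample dualizing sheaf $\calo(2)$. Its invariants are
$$K_f^2=4(g-1)\Bigl(1+\frac1d\Bigr),\qquad\chi_f=\chi(\calo_{S_0})+g-1.$$
The surface $S_0$ is rational in the first four cases and is a K3 surface in the last. Hence $(K_f^2,\chi_f)$ equals
$$(24,6),\quad(40,9),\quad(48,10),\quad(64,13),\quad(96,18)$$
respectively. In each case $K_f^2=\lambda\chi_f$, which completes the proof of Theorem \ref{main}.

We end with a family whose equations do not remain a regular sequence. In $\PP^3$, take general linear forms $l_1,l_2$, a general quadric $q$ and general cubics $f_1,f_2$. Let $X\subset\PP^3_R$ be the closure of the curve
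$$l_1q+\pi f_1=l_2q+\pi f_2=0.$$
The limit pencil of cubics has the fixed component $q=0$. The surface $X$ is regular. Its special fiber is the union of the line $Y=\{l_1=l_2=0\}$ and the genus $9$ curve $Y'=\{q=l_1f_2-l_2f_1=0\}$, which meet transversally in two points.

For $L=\calo(1)$ we can choose $\iota$ so that $D_L=Y$, and then $D_L^2=-2$. Since $h^0(F,L)=4$ and $(L+Y)\cdot Y=-1$, we have $t(L)=0$ and $H^0(K-L)=E$. The form $m(q)/\pi$ is regular and does not vanish identically on $Y$. The elements of $m(E^2)$ vanish on $Y$ and span a space of dimension $9$ on $Y'$. Together they generate $G$, so $\ell(E)=1$ and
$$\Ind(F)=\frac{16}{5}-2=\frac65.$$

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem{AK} T. Ashikaga and K. Konno, \emph{Global and local properties of pencils of algebraic curves}, Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. 36 (2002), 1--49.

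\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{Cornalba} M. Cornalba, \emph{Moduli of curves and theta-characteristics}, Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

\bibitem{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem{EnoPlane} M. Enokizono, \emph{Slope equality of plane curve fibrations and its application to Durfee's conjecture}, preprint, 2017.

\bibitem{Eno} M. Enokizono, \emph{Durfee-type inequality for complete intersection surface singularities}, Duke Math. J. 170 (2021), 1--21; arXiv:1805.04999.

\bibitem{Konno} K. Konno, \emph{Non-hyperelliptic fibrations of small genus and certain irregular canonical surfaces}, Ann. Scuola Norm. Sup. Pisa 20 (1993), 575--595.

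\bibitem{Kunz} E. Kunz, \emph{K\"ahler differentials}, Vieweg, 1986.

\bibitem{Teixidor} M. Teixidor i Bigas, \emph{The divisor of curves with a vanishing theta-null}, Compositio Math. 66 (1988), 15--22.

\bibitem{Xiao} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\end{thebibliography}

\end{document}
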